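\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title{Light Classes in Polybox Codes and Keller's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two cubes in a tiling $[0,1)^d+T$ of $\R^d$ are a twin pair if they share a whole facet. Keller's conjecture asserts that such a pair always exists. Let $r^+(T)$ be the largest number of residues modulo $1$ that occur in one coordinate among the cubes meeting a closed unit cube. Kisielewicz proved the conjecture for $d=7$ and $r^+(T)\ge 6$, and more generally for $r^+(T)>2^{d-3}/3$, by showing that two disjoint equivalent polybox codes without twin pairs have at least twelve words each. His proof combines a long case analysis with a computer enumeration. We give a short, self-contained proof of these results. It needs no computer and no classification of small codes, and it treats all dimensions and alphabets at once.
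\end{abstract}

\section{Introduction}

Let $T\subset\R^d$. The cubes $[0,1)^d+t$, $t\in T$, form a \emph{cube tiling}, denoted by $[0,1)^d+T$, if each point of $\R^d$ lies in exactly one of them. Two of these cubes are a \emph{twin pair} if their translation vectors differ by a standard basis vector. Keller \cite{Ke} conjectured in 1930 that no cube tiling is free of twin pairs. The lattice case, which goes back to Minkowski, was settled by Haj\'os \cite{H}, and the case $d\le6$ by Perron \cite{P}. After Corr\'adi and Szab\'o \cite{CS} had turned the question into a clique problem, counterexamples were found by Lagarias and Shor \cite{LS1} for $d\ge10$ and by Mackey \cite{M} for $d\ge8$.

Dimension seven was approached through a local parameter of the tiling. For $x\in\R^d$ and $i\in[d]=\{1,\dots,d\}$ put
\[
L(T,x,i)=\{t_i:\ t\in T,\ ([0,1)^d+t)\cap([0,1]^d+x)\ne\emptyset,\ t_i\le x_i\}
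\]
and
\[
r^+(T)=\max_{x\in\R^d}\ \max_{i\in[d]}|L(T,x,i)|.
\]
The subject of this paper is the main theorem of Kisielewicz \cite{K}.

\begin{theorem}\label{main}
Every cube tiling $[0,1)^7+T$ of $\R^7$ with $r^+(T)\ge6$ contains a twin pair.
\end{theorem}

The computation of Debroni et al.\ \cite{De} covers the tilings with $r^+(T)\le2$, and the line of work begun in \cite{K} was continued in \cite{KL,K2}. Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} then proved the conjecture for $d=7$ with a SAT solver, using \cite{K} to bound the size of the alphabet. Recently Gallicchio, Codel, Avigad and Heule \cite{GCAH} gave a complete formal verification, also based on SAT solving. These results contain Theorem~\ref{main}, but we know of no earlier proof of it that is free of machine computation. We give one here. We do not reprove the unrestricted seven-dimensional case.

As in \cite{K}, the theorem is deduced from a sharp bound for polybox codes (Theorem~\ref{twelve}), and the whole difficulty lies in that bound. The proof in \cite{K} determines the partition codes with five and six words, shows by means of an auxiliary graph that codes with at most seven words and no twin pair are rigid, and disposes of five special configurations. It then treats $d=4$ by a computer enumeration, and $d=5$ and $d\ge6$ by further graph arguments.

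We keep the language of \cite{K,KP} and some elementary observations from \cite{K}, which are credited and proved where they appear. The new ingredient is a weight attached to each pair of complementary letters at each position. In a minimal counterexample every position carries a pair of weight four or five. A pair of least weight singles out two words, and the words that meet these two yield a contradiction.

Section~2 fixes the notation and states the bound. Section~3 contains one lemma on small codes and two consequences of it. The bound is proved in Section~4. In Section~5 we return to tilings and prove Theorem~\ref{main}, together with its version for all dimensions.

\section{Basic notions}

\subsection{Words and polybox codes}

Let $S$ be a finite alphabet with a \emph{complementation}, that is, an involution $s\mapsto s'$ without fixed points. (Finiteness is no restriction, since only finitely many words will be considered at a time.) We call the pairs $\{s,s'\}$ \emph{classes}. Words $u,v\in S^d$ are \emph{dichotomous} if $u_i=v_i'$ for some $i$. They are a \emph{twin pair} if in addition they agree at all other positions. A \emph{polybox code}, or simply a \emph{code}, is a set of pairwise dichotomous words. It is \emph{twin-free} if it contains no twin pair.

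We write $v_{i^c}$ for the word $v$ with its $i$th letter deleted. For a code $V$ put
\[
V^{i,s}=\{v\in V: v_i=s\},\qquad V_s=\{v_{i^c}:v\in V^{i,s}\}.
\]
In the second symbol the position $i$ will be clear from the context. The set $V_s$ is a code with $|V^{i,s}|$ words. If $V$ is twin-free, then $V_s$ is twin-free and $V_s\cap V_{s'}=\emptyset$.

\subsection{Boxes and equivalent codes}

We use the realization of words as boxes from \cite{KP,K}, which originates in \cite{ABHK}. Let $ES$ be the family of subsets of $S$ that contain exactly one letter from each class. For a word $v\in S^d$ and a code $V\subset S^d$ put
\[
\breve v=\{x\in(ES)^d: v_i\in x_i\text{ for all }i\in[d]\},\qquad
\breve V=\bigcup_{v\in V}\breve v .
\]
We regard $(ES)^d$ as a Boolean cube, with one two-valued \emph{variable} for each choice of a position and a class. Then $\breve v$ is a subcube with $d$ fixed variables, so it occupies the fraction $2^{-d}$ of the cube.

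Two words \emph{meet} if their boxes intersect, which happens exactly when they are not dichotomous. In particular, the boxes of a code are pairwise disjoint. A word $t$ is \emph{covered} by $V$ if $\breve t\subset\breve V$. Codes $V,W$ are \emph{equivalent} if $\breve V=\breve W$, and in that case $|V|=|W|$. (In \cite{K} equivalence means equality of the unions in every realization, and hence in this one.)

\subsection{The key result}

\begin{theorem}[{\cite[Theorem 2.7]{K}}]\label{twelve}
Let $V,W\subset S^d$ be non-empty, equivalent, twin-free codes with $V\cap W=\emptyset$. Then $|V|\ge12$.
\end{theorem}

\subsection{Traces and cylinders}

If $u$ meets $t$, we call $\breve u\cap\breve t$ the \emph{trace} of $u$ on $t$. It is the subcube of $\breve t$ obtained by imposing $u_i\in x_i$ for each $i$ with $u_i\ne t_i$. Each of these conditions fixes a variable that is free in $\breve t$. Hence, for a given $t$, the trace determines $u$. Moreover, if two traces fix the same variables and disagree on exactly one of them, then the two words are a twin pair.

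The next lemma is a form of the cylinder arguments of \cite[Section 2.8]{K}. We denote the indicator function of $\breve V$ by $\chi(V)$.

\begin{lemma}\label{cyl}
Let $V\subset S^d$ be a code, $i\in[d]$ and $s\in S$.
\begin{itemize}
\item[(a)] If $W$ is a code equivalent to $V$, then
\[
\chi(V_s)+\chi(W_{s'})=\chi(V_{s'})+\chi(W_s),
\]
and therefore $|V_s|+|W_{s'}|=|V_{s'}|+|W_s|$.
\item[(b)] If $t$ is covered by $V$ and $t_i\notin\{s,s'\}$, then $\breve V_s$ and $\breve V_{s'}$ have the same intersection with the box of $t_{i^c}$.
\item[(c)] If $\breve V=(ES)^d$, then $V_s$ and $V_{s'}$ are equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x\in(ES)^d$ with $s\in x_i$. Let $x^*$ arise from $x$ by replacing $s$ with $s'$ in $x_i$, and let $y$ be $x$ with $x_i$ deleted. If $v_i\notin\{s,s'\}$, then $\breve v$ contains both or neither of $x,x^*$. Thus
\[
\chi(V)(x)-\chi(V)(x^*)=\chi(V_s)(y)-\chi(V_{s'})(y).
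\]
In (a) the left side is the same for $V$ and $W$, and the equality of cardinalities follows by summing over $y$. In (b), for $y$ in the box of $t_{i^c}$, choose $x_i$ containing both $s$ and $t_i$. Then $x,x^*\in\breve t$, so the left side vanishes. In (c) it always vanishes.
\end{proof}

\section{Small twin-free codes}

The following lemma is essentially the inequality in \cite[Lemma 3.2(a)]{K}. The parity step in its proof goes back to \cite{LS2,KP}.

\begin{lemma}\label{five}
Let $X$ be a twin-free code, and let $u\notin X$ be a word that meets a word $t$. If the trace of $u$ on $t$ is a union of traces of words of $X$, then at least five of them are needed. In particular (taking $u=t$), a word outside $X$ that is covered by $X$ meets at least five words of $X$.
\end{lemma}

\begin{proof}
The traces in question partition the subcube $B=\breve u\cap\breve t$, and none of them equals $B$, because $u\notin X$. Let $A$ be a smallest part, and let $K\neq\emptyset$ be the set of variables that are free in $B$ and fixed in $A$. Give the variables the values $\pm1$, and let $\varphi$ be the product of those in $K$. The sum of $\varphi$ is zero over $B$ and over every part in which some variable of $K$ is free, but it is not zero over $A$. So some part $A^*$ fixes all of $K$ and gives $\varphi$ the opposite sign. Since $A$ is smallest, $A$ and $A^*$ fix the same variables. They disagree on an odd number of them, and hence on at least three, as $X$ is twin-free.

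Take a point $p\in A$ and change each of three such variables separately. This gives three points of $B\setminus(A\cup A^*)$. A subcube containing two of them contains $p$, so they lie in three further parts.
\end{proof}

Both consequences below have counterparts in \cite[Corollary 3.3 and Lemma 4.1]{K}.

\begin{corollary}\label{six}
Let $X$ and $Z$ be non-empty, disjoint, equivalent codes. If $X$ is twin-free, then $|X|\ge6$.
\end{corollary}

\begin{proof}
Suppose that $|X|\le5$. By Lemma~\ref{five}, $|X|=5$ and every word of $Z$ meets every word of $X$. Two words of $X$ have complementary letters $s,s'$ at some position $i$, so no word of $Z$ has $s$ or $s'$ there. By Lemma~\ref{cyl}(a), the non-empty disjoint codes $X_s$ and $X_{s'}$ are equivalent. Lemma~\ref{five} gives each of them at least five words, a contradiction.
\end{proof}

\begin{corollary}\label{bal}
Let $t$ be covered by a twin-free code $V$, and let $t_i\notin\{s,s'\}$. Suppose that $t$ meets exactly $p$ words of $V^{i,s}$ and exactly $q$ words of $V^{i,s'}$. If $p\ge1$, then $q\ge1$. If $p=1$, then $q\ge5$.
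\end{corollary}

\begin{proof}
Delete the $i$th position. By Lemma~\ref{cyl}(b), the $p$ traces on $t_{i^c}$ have the same union as the $q$ traces. For $p=1$ apply Lemma~\ref{five} to $X=V_{s'}$, which is disjoint from $V_s$.
\end{proof}

\section{Equivalent twin-free codes}

In this section $V$ and $W$ are as in Theorem~\ref{twelve}, and $n=|V|=|W|$. By Lemma~\ref{five}, each word of either code meets at least five words of the other.

Using Lemma~\ref{cyl}(a), define the \emph{weight} of a class $\{s,s'\}$ at position $i$ as
\begin{equation}\label{weight}
|V^{i,s}|+|W^{i,s'}|=|V^{i,s'}|+|W^{i,s}|.
\end{equation}
This is half the number of words of $V\cup W$ whose $i$th letter is in the class. Thus \emph{the weights at each position add up to $n$}. A class \emph{occurs} at $i$ if its weight there is positive. It is \emph{light} at $i$ if it occurs with weight at most five.

\begin{lemma}\label{light}
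Let $\{a,a'\}$ be light at $i$. Then each of the sets $V^{i,a}$, $V^{i,a'}$, $W^{i,a}$, $W^{i,a'}$ has two or three elements. Every word in these sets meets a word of the other code whose $i$th letter is outside $\{a,a'\}$.
\end{lemma}

\begin{proof}
If $W_{a'}=\emptyset$, then $\chi(V_a)=\chi(V_{a'})+\chi(W_a)$ by Lemma~\ref{cyl}(a). So $V_{a'}\cup W_a$ is a code equivalent to $V_a$, and it is disjoint from $V_a$. But $|V_a|$ is then the weight of the class, which contradicts Corollary~\ref{six}. By symmetry all four sets are non-empty, so by \eqref{weight} each has at most four elements.

A word of $V^{i,a}$ meets at least five words of $W$. None of them is in $W^{i,a'}$ and at most four are in $W^{i,a}$, so one of them, say $t$, has $t_i\notin\{a,a'\}$. Corollary~\ref{bal}, applied to $t$, shows that $V^{i,a}$ and $V^{i,a'}$ have at least two elements each, because neither has five. The same arguments apply with $a,a'$ or $V,W$ interchanged. The upper bound three now follows from \eqref{weight}.
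\end{proof}

From now on, suppose that Theorem~\ref{twelve} is false, and let $V,W$ be a counterexample with $d$ as small as possible. Thus $n\le11$. Also $d\ge1$, since there is only one word of length zero.

\begin{lemma}\label{two}
Exactly two classes occur at each position, and at least one of them is light. Neither code has more than seven words whose letters at a given position lie in one class.
\end{lemma}

\begin{proof}
If only one class occurs at $i$, choose $s$ in it with $V_s\ne\emptyset$. Restricting to the points $x$ with $s\in x_i$, we see that $V_s$ and $W_s$ are equivalent. They form a counterexample of length $d-1$, which is impossible. So at least two classes occur. Their weights are at least four, by Lemma~\ref{light}, and add up to $n\le11$. Hence there are exactly two, and one is light. The light class accounts for four to six words of each code, which leaves at most seven for the other class.
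\end{proof}

Next we exclude the case $p=1$ of Corollary~\ref{bal}. The idea of passing to a second position is taken from the proof of \cite[Statement 4.4(e)]{K}.

\begin{lemma}\label{pairs}
Suppose that a word $t$ of one code meets a word of the other code whose $i$th letter is $s\notin\{t_i,t_i'\}$. Then $t$ meets at least two words of that code with $i$th letter $s$, and at least two with $i$th letter $s'$. Consequently, both letters of every class occurring at $i$ appear there at least twice in each code.
\end{lemma}

\begin{proof}
By Corollary~\ref{bal}, it suffices to rule out that $t$ meets exactly one word $u$ with $i$th letter $s$, and $q\ge5$ words with $i$th letter $s'$. Among all such $t,i,s$ choose those with $q$ largest. We may assume that $t\in W$. By Lemma~\ref{light}, the class of $s$ is not light at $i$.

If $u_{i^c}=t_{i^c}$, then $t$ is the only word of $W^{i,t_i}$ that meets $u$. Corollary~\ref{bal}, applied to $u$ and $W$, gives $|W^{i,t_i'}|\ge5$. So the class of $t_i$ is not light at $i$ either, contrary to Lemma~\ref{two}.

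Hence $u_j\ne t_j$ for some $j\ne i$, and $u_j\neq t_j'$ because $u$ meets $t$. After deleting the $i$th position, the traces of the $q$ words on $t$ lie in the trace of $u$, by Lemma~\ref{cyl}(b). So all these words have $j$th letter $u_j$. Counting $u$ as well, $t$ meets at least $q+1$ words of $V^{j,u_j}$. It therefore meets a word of $V^{j,u_j'}$, and by the maximality of $q$ it meets at least two. This gives $q+3\ge8$ words of $V$ in one class at $j$, contrary to Lemma~\ref{two}.

For a light class the last assertion is part of Lemma~\ref{light}. For the other class, apply what we have just proved to a word $t$ of the light class, taken from each code in turn; Lemma~\ref{light} shows that the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twelve}]
Among all positions and all classes occurring at them, choose a position $i$ and a class $\{a,a'\}$ of least weight. This class is light. Let $\{b,b'\}$ be the other class occurring at $i$. By Lemma~\ref{light} and \eqref{weight}, one of $V^{i,a}$, $W^{i,a'}$ has exactly two elements. By symmetry we may assume that
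\[
V^{i,a}=\{u,v\}.
\]
Let $R$ be the set of words in $W^{i,b}\cup W^{i,b'}$ that meet $u$ or $v$. It is non-empty by Lemma~\ref{light}, and each of its words meets both $u$ and $v$ by Lemma~\ref{pairs}. Any other word of $W$ that meets $u$ or $v$ belongs to $W^{i,a}$, which has at most three elements.

\medskip
\noindent\emph{Step 1. At some position $j$ the letters $u_j$ and $v_j$ lie in different classes.}

Otherwise $u$ and $v$, not being a twin pair, have complementary letters at two or more positions. Take $t\in R$ and delete the $i$th position. By Lemma~\ref{cyl}(b), the traces on $t$ of the words of $V_{a'}$ partition the union of the traces of $u$ and $v$. A point of the trace of $u$ and a point of the trace of $v$ differ in at least two variables, whereas a subcube is connected under changes of a single variable. So each part lies wholly in one of these two traces. The trace of $u$ is thus a union of traces of words of $V_{a'}$. As $|V_{a'}|\le3$ and $u_{i^c}\notin V_{a'}$, this contradicts Lemma~\ref{five}.

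\medskip
\noindent\emph{Step 2. After possibly interchanging $u$ and $v$, the set $W^{i,a}$ contains two words that do not meet $v$, and $|W^{j,v_j}|\ge5$.}

Only the classes of $u_j$ and $v_j$ occur at $j$. A word of $R$ meets both $u$ and $v$, so its $j$th letter is $u_j$ or $v_j$. If some word of $R$ has $v_j$ there, then by Lemma~\ref{pairs} the word $u$ meets two words of $W$ with $j$th letter $v_j'$. These are not in $R$, so they are in $W^{i,a}$. Likewise, if some word of $R$ has $u_j$ there, then $W^{i,a}$ contains two words with $j$th letter $u_j'$. Since $|W^{i,a}|\le3$, only one of these cases occurs. We may therefore assume that all words of $R$ have $j$th letter $v_j$, and that two words of $W^{i,a}$ have $j$th letter $v_j'$.

These two words do not meet $v$, so $v$ meets at most one word of $W\setminus R$. The $j$th letter of such a word is not $v_j'$. Nor is it $u_j$ or $u_j'$, for Lemma~\ref{pairs} would then give a second word of $W\setminus R$ meeting $v$. Hence all the words of $W$ that meet $v$ belong to $W^{j,v_j}$, and there are at least five of them.

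\medskip
\noindent\emph{Step 3. The contradiction.}

By Step 2 and Lemma~\ref{pairs}, the class of $v_j$ has weight
\[
|W^{j,v_j}|+|V^{j,v_j'}|\ge5+2=7
\]
at $j$. The other class at $j$ therefore has weight at most four. By our choice, so does $\{a,a'\}$ at $i$, and Lemma~\ref{light} gives $|W^{i,a}|=2$. By Step 2, no word of $W^{i,a}$ meets $v$. Thus $v$ is covered by $R$.

Restricting to the points $x$ with $a,b\in x_i$, we find that $v_{i^c}$ is covered by $W_b$. By Lemma~\ref{pairs} it meets at least two words of this code, so it does not belong to it. Lemma~\ref{five} gives $|W_b|\ge5$. In the same way $|W_{b'}|\ge5$. So $W$ has at least ten words in one class at $i$, contrary to Lemma~\ref{two}.
\end{proof}

\begin{corollary}
Equivalent twin-free codes with at most eleven words are equal.
\end{corollary}

\begin{proof}
Remove the common words and apply Theorem~\ref{twelve} to what is left.
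\end{proof}

\begin{remark}
As noted in \cite{K}, the bound twelve is attained by a pair of codes of length four used by Lagarias and Shor \cite{LS2}.
\end{remark}

\section{Twin pairs in cube tilings}

The passage from codes to tilings follows \cite[Section 5]{K}.

\begin{theorem}\label{code}
Let $U\subset S^d$ be a twin-free code with $2^d$ words. If the $i$th letters of its words lie in exactly $k$ classes, then $24k\le2^d$.
\end{theorem}

\begin{proof}
The $2^d$ disjoint boxes of $U$ fill $(ES)^d$. For each of the $k$ classes $\{s,s'\}$, the codes $U_s$ and $U_{s'}$ are equivalent by Lemma~\ref{cyl}(c). Hence both are non-empty. They are also disjoint and twin-free, so by Theorem~\ref{twelve} they have at least $24$ words together.
\end{proof}

We need one classical fact, and we include its standard proof.

\begin{lemma}[Keller \cite{Ke}]\label{keller}
If $[0,1)^d+T$ is a cube tiling and $t,p\in T$ are distinct, then $t_i-p_i\in\Z\setminus\{0\}$ for some $i$.
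\end{lemma}

\begin{proof}
The cubes cut a line parallel to the $i$th axis into unit intervals whose left endpoints are congruent modulo $1$. So the cubes whose $i$th coordinate has a given residue fill a union of such lines. Shifting all of them by the same amount along the $i$th axis produces another tiling.

Suppose that the claim fails for $t,p$. For each $i$ with $t_i\ne p_i$ in turn, shift the cubes with the residue of $t_i$ by $p_i-t_i$. This moves the first cube and leaves the second in place. In the end two different tiles coincide, which is impossible.
\end{proof}

\begin{theorem}\label{tiling}
Every cube tiling $[0,1)^d+T$ of $\R^d$ with $r^+(T)>2^{d-3}/3$ contains a twin pair.
\end{theorem}

\begin{proof}
Choose $x$ and $i$ with $|L(T,x,i)|=r^+(T)$. The cube $[0,1)^d+t$ intersects $[0,1]^d+x$ exactly when $t-x\in(-1,1]^d$, and it then contains exactly one point of $\{0,1\}^d+x$. Hence the set
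\[
U=(T-x)\cap(-1,1]^d
\]
has $2^d$ elements. Regard them as words over the letters $(-1,1]$, where $s$ and $s+1$ are complementary for $s\in(-1,0]$. Only finitely many classes are used, and we take their union as $S$. By Lemma~\ref{keller}, $U$ is a code.

The numbers $t_i-x_i$ with $t_i\in L(T,x,i)$ lie in $(-1,0]$, so they belong to different classes. Thus the $i$th letters of $U$ lie in at least $r^+(T)>2^d/24$ classes. By Theorem~\ref{code}, $U$ contains a twin pair of words. The corresponding cubes are a twin pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{tiling} with $d=7$, noting that $6>16/3$.
\end{proof}

\begin{remark}
The Keller graph $G_{d,s}$ of \cite{BHMN} has as its vertices the words of length $d$ over an alphabet with $s$ classes, and its cliques are the twin-free codes. By Theorem~\ref{code}, a clique with $128$ vertices in any $G_{7,s}$ would use at most five classes at each position. After relabelling the letters it would lie in $G_{7,5}$, and hence in $G_{7,6}$. The reduction of the seven-dimensional conjecture to the graph $G_{7,6}$, which is one of those treated in \cite{BHMN}, therefore needs no computation.
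\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHK} N. Alon, T. Bohman, R. Holzman and D. J. Kleitman, On partitions of discrete boxes, \emph{Discrete Math.} 257 (2002), 255--258.

\bibitem{BHMN} J. Brakensiek, M. Heule, J. Mackey and D. Narv\'aez, The resolution of Keller's conjecture, \emph{J. Automat. Reason.} 66 (2022), 277--300.

\bibitem{CS} K. Corr\'adi and S. Szab\'o, A combinatorial approach for Keller's conjecture, \emph{Period. Math. Hungar.} 21 (1990), 95--100.

\bibitem{De} J. Debroni, J. D. Eblen, M. A. Langston, W. Myrvold, P. Shor and D. Weerapurage, A complete resolution of the Keller maximum clique problem, \emph{Proc. SODA 2011}, 129--135.

\bibitem{GCAH} J. Gallicchio, C. Codel, J. Avigad and M. J. H. Heule, An end-to-end verification of Keller's conjecture, \emph{Proc. ITP 2026}, LIPIcs 382, Article 26.

\bibitem{H} G. Haj\'os, \"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter, \emph{Math. Z.} 47 (1941), 427--467.

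\bibitem{Ke} O.-H. Keller, \"Uber die l\"uckenlose Erf\"ullung des Raumes mit W\"urfeln, \emph{J. Reine Angew. Math.} 163 (1930), 231--248.

\bibitem{K} A. P. Kisielewicz, Rigid polyboxes and Keller's conjecture, \emph{Adv. Geom.} 17 (2017), 203--230; arXiv:1304.1639. Statement numbers refer to the arXiv version.

\bibitem{K2} A. P. Kisielewicz, Towards resolving Keller's cube tiling conjecture in dimension seven, arXiv:1701.07155.

\bibitem{KL} A. P. Kisielewicz and M. {\L}ysakowska, On Keller's conjecture in dimension seven, \emph{Electron. J. Combin.} 22 (2015), P1.16.

\bibitem{KP} A. P. Kisielewicz and K. Przes{\l}awski, Polyboxes, cube tilings and rigidity, \emph{Discrete Comput. Geom.} 40 (2008), 1--30.

\bibitem{LS1} J. C. Lagarias and P. W. Shor, Keller's cube-tiling conjecture is false in high dimensions, \emph{Bull. Amer. Math. Soc.} 27 (1992), 279--283.

\bibitem{LS2} J. C. Lagarias and P. W. Shor, Cube-tilings of $\R^n$ and nonlinear codes, \emph{Discrete Comput. Geom.} 11 (1994), 359--391.

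\bibitem{M} J. Mackey, A cube tiling of dimension eight with no facesharing, \emph{Discrete Comput. Geom.} 28 (2002), 275--279.

\bibitem{P} O. Perron, \"Uber l\"uckenlose Ausf\"ullung des $n$-dimensionalen Raumes durch kongruente W\"urfel I, II, \emph{Math. Z.} 46 (1940), 1--26, 161--180.

\end{thebibliography}
\end{document}
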